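\documentclass[twoside,a4paper,reqno,12pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand\des{\operatorname{des}}
\newcommand\cL{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}

\title{Posets with Prescribed Descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{descent polynomial} of a labeled poset counts its linear extensions by their number of descents. Neggers and Stanley conjectured that it has only real zeros. Br\"and\'en and Stembridge refuted this, but three consequences of the conjecture remained open: Newton's inequalities (ultra log-concavity), log-concavity, and unimodality. We show that the first is false, already for naturally labeled posets of width four. In fact, after rescaling, every positive log-concave sequence is a limit of top coefficients of descent polynomials of naturally labeled posets. With arbitrary labelings, every such sequence is a limit of entire descent distributions, so the log-concavity conjecture is the strongest one possible. The proofs shift $(P,\omega)$-partitions and sum over labelings. They also show that the unimodality conjecture implies Stanley's inequality for linear extensions.
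\end{abstract}

\maketitle

\section{Introduction}

A \emph{labeled poset} is a poset $P$ with $n$ elements together with a bijection $\omega:P\to[n]:=\{1,2,\dots,n\}$. Reading off the labels turns each linear extension of $P$ into a permutation $\pi$, and we write $\cL(P,\omega)$ for the set of these permutations. A \emph{descent} of $\pi$ is a position $j$ with $\pi(j)>\pi(j+1)$, and $\des(\pi)$ is the number of descents. The \emph{descent polynomial} of $(P,\omega)$ is
\[
h^*_{P,\omega}(x):=\sum_{\pi\in\cL(P,\omega)}x^{\des(\pi)}=h_0+h_1x+\dots+h_dx^d,\qquad h_d\neq0\,.
\]
For instance, the disjoint chains $1\prec2$ and $3\prec4$ have the linear extensions $1234$, $1324$, $1342$, $3124$, $3412$, $3142$, which give $1+4x+x^2$. If $\omega$ is order preserving, then $P$ is \emph{naturally labeled}. All natural labelings give the same polynomial $h^*_P(x)$, the Ehrhart $h^*$-polynomial of the order polytope of~$P$ \cite{twoposet}.

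Neggers \cite{neggers} conjectured that $h^*_P(x)$ has only real zeros, and Stanley extended the conjecture to all labelings (see \cite{brenti}). It holds for series-parallel posets \cite{wagner}. Br\"and\'en \cite{brandencounter} disproved Stanley's version and Stembridge \cite{stembridgecounter} disproved that of Neggers. Their examples left intact what real zeros would have implied about the coefficients, namely \emph{Newton's inequalities}
\begin{equation}\label{eq:newton}
h_k^2\ \geq\ \Bigl(1+\frac1k\Bigr)\Bigl(1+\frac1{d-k}\Bigr)\,h_{k-1}\,h_{k+1}\qquad(0<k<d)\,,
\end{equation}
hence \emph{log-concavity} $h_k^2\geq h_{k-1}h_{k+1}$, and hence unimodality. A polynomial satisfying \eqref{eq:newton} is called \emph{ultra log-concave}. Brenti \cite{brenti} conjectured that log-concavity always holds (see also \cite[Question~1]{brandensurvey}), and unimodality is known for graded naturally labeled posets \cite{reinerwelker,brandensign}. The strongest of the three properties holds for the class that contains Stembridge's counterexamples.

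\begin{theorem}[Alexandersson--Jal \cite{aj}]\label{thm:aj}
If $P$ is a naturally labeled poset of width two, then $h^*_P(x)$ is ultra log-concave.
\end{theorem}

A recent computer search by Alexandersson \cite{alexandersson} produced $22$ posets whose descent polynomials have nonreal zeros, and all of them are ultra log-concave. We know of no labeled poset in the literature that violates~\eqref{eq:newton}.

We show that ultra log-concavity fails. Note that for $k=d-1$ the factor in \eqref{eq:newton} exceeds~$2$.

\begin{theorem}\label{thm:newton}
There is a naturally labeled poset with $420$ elements for which $h_{d-1}^2<2\,h_dh_{d-2}$. For every $\varepsilon>0$ there is a naturally labeled poset of width at most four for which $h_{d-1}^2<(1+\varepsilon)\,h_dh_{d-2}$.
\end{theorem}

Our approach shares a shifting step with the work of Beck and Deligeorgaki \cite{bd} on canon permutations. They keep a poset fixed and vary its labeling. For the labelings in question, the sets of $(P,\omega)$-partitions are translates of one another, so the descent polynomials differ by powers of $x$; this \emph{shift equivalence} goes back to Br\"and\'en \cite{brandensign} and Stembridge \cite{stembridgecones}. Summing over the labelings then collects the shifts into the generating function of a second statistic. We apply the translation to a small skeleton inside a poset that is far from graded, so that the remaining elements act as weights that we can choose. This gives complete control over the top coefficients.

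\begin{theorem}\label{thm:main}
Let $a_0=1,a_1,\dots,a_r$ be positive real numbers, with $r\ge2$. The following are equivalent.
\begin{itemize}
\item The sequence $a_0,\dots,a_r$ is log-concave.
\item There are naturally labeled posets $P_m$ and positive numbers $q_m$ with $q_m/|P_m|\to\infty$ such that the coefficients of $h^*_{P_m}(x)$ satisfy
\[
\lim_{m\to\infty}\frac{h_{d-j}}{h_d\,q_m^{\,j}}=a_j\qquad(0\le j\le r)\,.
\]
\end{itemize}
\end{theorem}

For arbitrary labelings we use a similar summation instead. Then no rescaling of $x$ is needed, and the prescribed coefficients account for almost all linear extensions.

\begin{theorem}\label{thm:labeled}
Let $a_0,\dots,a_r$ be a positive log-concave sequence with sum $1$. For every $\varepsilon>0$ there are a labeled poset $(P,\omega)$ and an integer $t$ such that
\[
\left|\frac{h_{t+j}}{|\cL(P,\omega)|}-a_j\right|<\varepsilon\qquad(0\le j\le r)\,.
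\]
\end{theorem}

We do not settle Brenti's conjecture or the unimodality conjecture. What Theorem~\ref{thm:labeled} shows is that Brenti's conjecture, if true, describes the finitely supported limits of descent distributions exactly.

Section~\ref{sec:warmup} gives a counterexample to \eqref{eq:newton} that needs no theory but is not naturally labeled. In Section~\ref{sec:shift} we express top coefficients through shifted $(P,\omega)$-partitions and prove Theorem~\ref{thm:newton}. Section~\ref{sec:kinks} refines the construction to prove Theorem~\ref{thm:main}. In Section~\ref{sec:positions} we prove Theorem~\ref{thm:labeled}, and we show that the unimodality conjecture implies an inequality that Stanley derived from the Alexandrov--Fenchel inequalities.

\section{Truncated Binomials as Descent Polynomials}\label{sec:warmup}

We begin with two chains joined by one relation. This is the shape of Br\"and\'en's counterexamples \cite{brandencounter}, but the relation and the labeling are different. Let $P_L$ consist of the chains
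\[
c_{-L}\prec\dots\prec c_0\prec\dots\prec c_L\qquad\text{and}\qquad p_1\prec\dots\prec p_6
\]
with the additional relation $c_0\prec p_5$. Choose $\omega$ so that the labels of the $c_i$ increase up to $c_0$ and decrease afterwards, while the $p_i$ receive the six largest labels in increasing order.

\begin{proposition}\label{prop:warmup}
For $L\geq3$ the polynomial $h^*_{P_L,\omega}(x)$ has degree $L+4$, and
\[
\lim_{L\to\infty}\frac{6!}{L^6}\,x^{-L}\,h^*_{P_L,\omega}(x)=1+6x+15x^2+20x^3+15x^4 .
\]
\end{proposition}

\begin{proof}
A linear extension distributes $p_1,\dots,p_6$, in this order, among the $L+1$ gaps of the long chain before $c_0$ and the $L+1$ gaps after it, with at most four letters before $c_0$. A gap before $c_0$ contributes one descent if it is occupied and none otherwise. Each of the $L$ gaps between $c_0$ and $c_L$ contributes exactly one descent, occupied or not, and the last gap contributes none. Thus the number of descents is $L$ plus the number of occupied gaps before $c_0$. Sorting by the number $j$ of letters $p_i$ before $c_0$, we get $h_L=\binom{L+6}{6}$ and
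\[
h_{L+k}=\binom{L+1}{k}\sum_{j=k}^{4}\binom{j-1}{k-1}\binom{L+6-j}{6-j}=\frac{L^6}{k!\,(6-k)!}+O(L^5)
\]
for $1\le k\le4$.
\end{proof}

Since $20^2<2\cdot15\cdot15$, Theorem~\ref{thm:aj} does not extend to all labelings.

\begin{corollary}
Newton's inequalities fail for some labeled posets of width two.
\end{corollary}

\section{Top Coefficients and Shifted Partitions}\label{sec:shift}

We first recall what we need from the theory of $(P,\omega)$-partitions \cite{stanleythesis,ec1}.

\begin{definition}
A \emph{$(P,\omega)$-partition} is an order-preserving map $f:P\to\mathbb Z_{\ge0}$ such that $f(p)<f(p')$ whenever $p\prec p'$ and $\omega(p)>\omega(p')$. We denote by $\Omega_{P,\omega}(t)$ the number of $(P,\omega)$-partitions with values in $\{0,1,\dots,t\}$.
\end{definition}

\begin{theorem}[Stanley {\cite[Theorem~3.15.8]{ec1}}]\label{thm:stanley}
If $P$ has $n$ elements, then
\[
\sum_{t\ge0}\Omega_{P,\omega}(t)\,x^t=\frac{h^*_{P,\omega}(x)}{(1-x)^{n+1}}\,.
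\]
\end{theorem}

Let $\Omega^\circ_P(t)$ be the number of strictly order-preserving maps from $P$ to the $t$-element chain $\{0,\dots,t-1\}$. If a longest chain of $P$ has $\ell$ elements, then $\Omega_P^\circ(t)>0$ exactly when $t\ge\ell$, and we put
\[
E_s:=\Omega^\circ_P(\ell+s)\qquad(s\ge0)\,.
\]

\begin{corollary}\label{cor:top}
If $P$ is naturally labeled, then $d=n-\ell$ and
\[
\sum_{j=0}^d h_{d-j}\,x^j=(1-x)^{n+1}\sum_{s\ge0}E_s\,x^s .
\]
\end{corollary}

\begin{proof}
Let $\omega$ be natural and put $\bar\omega:=n+1-\omega$. Passing to $\bar\omega$ exchanges ascents and descents, so $h^*_{P,\bar\omega}(x)=x^{n-1}h^*_P(1/x)$. The $(P,\bar\omega)$-partitions are the strictly order-preserving maps, so $\sum_t\Omega_{P,\bar\omega}(t)\,x^t=x^{\ell-1}\sum_sE_sx^s$. Now apply Theorem~\ref{thm:stanley} to $\bar\omega$, and use $E_0>0$.
\end{proof}

When the $E_s$ grow quickly, the factor $(1-x)^{n+1}$ is negligible. The same effect is at work in Ferroni's Gorenstein polytopes with non-log-concave $h^*$-polynomials \cite[Section~6]{ferroni}. There, as below, the growth comes from repeating a few factors many times.

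\begin{corollary}\label{cor:transfer}
Let $P_m$ be naturally labeled posets, let $q_m>0$ satisfy $q_m/|P_m|\to\infty$, and let $a_0,\dots,a_r$ be real numbers. Then $h_{d-j}/(h_d\,q_m^j)\to a_j$ for all $j\le r$ if and only if $E_j/(E_0\,q_m^j)\to a_j$ for all $j\le r$.
\end{corollary}

\begin{proof}
Replace $x$ by $x/q_m$ in Corollary~\ref{cor:top} and divide by $h_d=E_0$. For fixed $i\geq1$, the coefficient of $x^i$ in $(1-x/q_m)^{\pm(n+1)}$ is at most $((n+1)/q_m)^i$ in absolute value, and so it tends to~$0$.
\end{proof}

If $P$ is graded, subtracting the rank function turns the maps counted by $E_s$ into the order-preserving maps $P\to\{0,\dots,s\}$. This is the shift equivalence of $\omega$ and $\bar\omega$. We now perform the same shift along a single longest chain.

Let $a,b\geq1$, and let $A$ and $B$ be posets whose chains have at most $a$ and $b$ elements, respectively. We define $H_{a,b}(A,B)$ by starting with a chain $c_1\prec\dots\prec c_{a+b}$, placing all of $A$ below $c_{a+1}$, and placing all of $B$ above $c_a$; see Figure~\ref{fig:posets} (left). Here and below, the only other relations are those forced by transitivity.

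\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,v/.style={circle,fill,inner sep=1.5pt}]
\begin{scope}[magenta]
\node[v,label=right:{$c_1$}] (1) at (0,0) {};
\node[v,label=right:{$c_a$}] (2) at (0,2) {};
\node[v,label=left:{$c_{a+1}$}] (3) at (0,3) {};
\node[v,label=left:{$c_{a+b}$}] (4) at (0,5) {};
\draw[dashed] (1)--(2) (3)--(4);
\draw (2)--(3);
\node[draw,rounded corners] (A) at (-1.6,1) {$A$};
\node[draw,rounded corners] (B) at (1.6,4) {$B$};
\draw (A)--(3) (2)--(B);
\end{scope}
\begin{scope}[blue,xshift=7.5cm]
\node[v,label=left:{$b_1$}] (1) at (0,0) {};
\node[v,label=left:{$b_m$}] (2) at (0,1.7) {};
\node[v,label=left:{$b_{m+i+1}$}] (3) at (0,3) {};
\node[v,label=left:{$b_{m+r}$}] (4) at (0,4) {};
\node[v,label=right:{$c_1$}] (5) at (2.6,2.7) {};
\node[v,label=right:{$c_m$}] (6) at (2.6,5) {};
\draw[dashed] (1)--(2) (2)--(3) (3)--(4) (5)--(6);
\draw (2)--(5);
\node[draw,rounded corners] (A) at (3.3,0.6) {$A$};
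\node[draw,rounded corners] (Z) at (1.5,0.6) {$Z_i$};
\node[draw,rounded corners] (B) at (0,5) {$B$};
\draw (A)--(5) (Z)--(5) (Z)--(3) (4)--(B);
\end{scope}
\end{tikzpicture}
\caption{The poset $H_{a,b}(A,B)$ \textcolor{magenta}{(left)} and the poset $K_m$ of Section~\ref{sec:kinks}, with one of the antichains $Z_i$ shown \textcolor{blue}{(right)}. Dashed lines are chains.}
\label{fig:posets}
\end{figure}

\begin{proposition}\label{prop:H}
For the poset $H_{a,b}(A,B)$ we have
\[
E_s=\sum_{\substack{i+j+k=s\\ i,j,k\geq0}}\binom{a-1+i}{i}\binom{b-1+k}{k}\,\Omega^\circ_A(a+i+j)\,\Omega^\circ_B(b+j+k)\,.
\]
\end{proposition}

\begin{proof}
The assumption on $A$ and $B$ gives $\ell=a+b$, so $E_s$ counts strictly order-preserving maps $f$ into $\{0,\dots,a+b+s-1\}$. The shifted values $g(c_u):=f(c_u)-(u-1)$ form a weakly increasing sequence in $\{0,\dots,s\}$. Write $g(c_a)=i$, $g(c_{a+1})=i+j$, and $k=s-i-j$. The two binomial coefficients count the choices for the other values of $g$. There are $f(c_{a+1})=a+i+j$ values available for $A$, and $a+b+s-1-f(c_a)=b+j+k$ values available for~$B$.
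\end{proof}

The gap between $c_a$ and $c_{a+1}$, measured by $j$, is the only one that makes room for both $A$ and $B$. If $A$ and $B$ are large, the term with $j=s$ therefore dominates, and we can arrange for it to be nearly geometric in~$s$.

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
For the first claim, let $a=b=30$ and let $A$ and $B$ be antichains with $180$ elements each. Then $n=420$ and $\Omega_A^\circ(t)=\Omega_B^\circ(t)=t^{180}$. Put
\[
\alpha:=\Bigl(\frac{31}{30}\Bigr)^{180},\qquad \kappa:=\Bigl(1-\frac1{31^2}\Bigr)^{180},\qquad \eta:=\frac{60}{\alpha}\,,
\]
so that $(32/30)^{180}=\alpha^2\kappa$. The first four terms of the binomial expansion show that $(31/30)^{30}>2.6$, whence $\alpha>300$ and $\eta<0.2$. Bernoulli's inequality gives $\kappa\geq1-\frac{180}{961}>0.8$. We apply Proposition~\ref{prop:H}, keeping for $s=2$ only the terms with $j\geq1$:
\[
\frac{E_1}{E_0}=\alpha^2+60\alpha=\alpha^2(1+\eta)\,,\qquad
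\frac{E_2}{E_0}\geq\alpha^4\kappa^2+60\alpha^3\kappa\geq\alpha^4\kappa^2(1+\eta)\,.
\]
By Corollary~\ref{cor:top}, we have $h_d=E_0$, $h_{d-1}\le E_1$, and $h_{d-2}\geq E_2-421E_1$. Therefore
\[
\frac{h_{d-1}^2}{h_d\,h_{d-2}}\le\frac{1+\eta}{\kappa^2-421/\alpha^2}<\frac{1.2}{0.64-0.005}<1.9\,.
\]

For the second claim, fix an integer $c\geq0$ and let $m$ be large. Take $a=m^3$ and $b=m^2$, let $A$ be a chain with $a-c$ elements, and let $B$ consist of two disjoint chains with $b-c$ elements each. Then $H_{a,b}(A,B)$ is a union of four chains and has at most $5m^3$ elements. The term of $E_s$ indexed by $(i,j,k)$ is
\[
\binom{a-1+i}{i}\binom{b-1+k}{k}\binom{a+i+j}{c+i+j}\binom{b+j+k}{c+j+k}^{2}.
\]
This is a polynomial in $m$ of degree
\[
3i+2k+3(c+i+j)+4(c+j+k)=7c+6s+j\,.
\]
Only the term with $j=s$ has maximal degree, so $E_s\sim m^{7(c+s)}/(c+s)!^3$. Corollary~\ref{cor:transfer} with $q_m=m^7$ gives
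\[
\lim_{m\to\infty}\frac{h_{d-1}^2}{h_d\,h_{d-2}}=\Bigl(\frac{c+2}{c+1}\Bigr)^3,
\]
which is less than $1+\varepsilon$ when $c$ is large.
\end{proof}

\section{Kinks}\label{sec:kinks}

The logarithm of a geometric sequence is linear, and that of a log-concave sequence is linear with kinks. Given a positive log-concave sequence $a_0,\dots,a_r$ with $r\geq1$, set
\[
\theta:=\frac{a_r}{a_{r-1}}\qquad\text{and}\qquad\mu_i:=\log\frac{a_i^2}{a_{i-1}\,a_{i+1}}\geq0\qquad(1\le i\le r-1)\,.
\]
Then $a_s/a_{s-1}=\theta\exp(\mu_s+\dots+\mu_{r-1})$, and therefore
\begin{equation}\label{eq:kinks}
a_s=a_0\,\theta^s\exp\Bigl(\,\sum_{i=1}^{r-1}\mu_i\min(s,i)\Bigr)\qquad(0\le s\le r)\,.
\end{equation}

We produce the $i$th kink with elements that have two upper bounds, one of which takes over from the other at $s=i$. For $m>r$, the \emph{skeleton} of our poset consists of the chains $b_1\prec\dots\prec b_{m+r}$ and $c_1\prec\dots\prec c_m$ with the additional relation $b_m\prec c_1$. The poset $K_m$, shown in Figure~\ref{fig:posets} (right), is obtained from it by adding
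\begin{itemize}
\item an antichain $A$ of $M:=\lfloor m^{3/2}\rfloor$ elements below $c_1$;
\item an antichain $B$ of $M$ elements above $b_{m+r}$;
\item for $1\le i\le r-1$, an antichain $Z_i$ of $M_i:=\lfloor\mu_im\rfloor$ elements below both $c_1$ and $b_{m+i+1}$.
\end{itemize}

\begin{proposition}\label{prop:K}
For $0\le s\le r$ and $m\to\infty$, the poset $K_m$ satisfies $E_s\sim T_s$, where
\[
T_s:=(m+s)^M\,(m-r+s)^M\,\prod_{i=1}^{r-1}\bigl(m+\min(s,i)\bigr)^{M_i}.
\]
\end{proposition}

\begin{proof}
Since $m>r$, a longest chain of $K_m$ is $b_1\prec\dots\prec b_m\prec c_1\prec\dots\prec c_m$. Thus $E_s$ counts strictly order-preserving maps $f$ into $\{0,\dots,2m+s-1\}$. On the skeleton we shift $f$ to
\[
g(b_j):=f(b_j)-(j-1)\,,\qquad g(c_j):=f(c_j)-(m+j-1)\,.
\]
The subtracted function increases by one along each cover relation of the skeleton, so $f$ is strictly order preserving there if and only if $g$ is order preserving. Write $g(b_{m+r})=u$ and $g(c_1)=s-k$.

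Once $g$ is fixed, the remaining elements choose their values independently. An element of $A$ has $m+s-k$ choices, an element of $B$ has $m-r+s-u$ choices, and an element of $Z_i$ has $\min(f(c_1),f(b_{m+i+1}))$ choices. Hence
\begin{equation}\label{eq:sum}
E_s=\sum_g\,(m+s-k)^M\,(m-r+s-u)^M\,\prod_{i=1}^{r-1}\Bigl(m+\min\bigl(s-k,\ i+g(b_{m+i+1})\bigr)\Bigr)^{M_i},
\end{equation}
where $g$ runs over the order-preserving maps from the skeleton to $\mathbb Z_{\geq0}$ with $g(c_m)\le s$ and $u<m-r+s$. In particular, $0\le k\le s$.

Exactly one $g$ has $u=k=0$, namely the map equal to $0$ on the $b_j$ and to $s$ on the $c_j$. Its term in \eqref{eq:sum} is $T_s$. For given $u$ and $k$, the number of maps $g$ is at most
\[
\binom{m+r-1+u}{u}\binom{m-1+k}{k}\le(m+r)^{u+k}.
\]
The term of each such map, divided by $T_s$, is at most
\[
\Bigl(1-\frac{k}{m+s}\Bigr)^{M}\Bigl(1-\frac{u}{m-r+s}\Bigr)^{M}\prod_{i=1}^{r-1}\Bigl(1+\frac rm\Bigr)^{M_i}\le C\,e^{-(u+k)M/(m+r)},
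\]
where $C:=\exp(r\sum_i\mu_i)$ does not depend on $m$. Put $\delta:=(m+r)\,e^{-M/(m+r)}$. Since $M/(m+r)\sim\sqrt m$, we have $\delta\to0$, and so for large $m$
\[
0\le\frac{E_s}{T_s}-1\le C\sum_{(u,k)\neq(0,0)}\delta^{u+k}=C\Bigl(\frac1{(1-\delta)^2}-1\Bigr)\longrightarrow0\,.\qedhere
\]
\end{proof}

For the converse direction of Theorem~\ref{thm:main} we use the following known fact; see also \cite[Theorem~4.6]{chanpak}.

\begin{theorem}[Daykin--Daykin--Paterson \cite{ddp}]\label{thm:ddp}
For every finite poset $P$ and every $t\geq2$, we have $\Omega_P^\circ(t)^2\geq\Omega_P^\circ(t-1)\,\Omega_P^\circ(t+1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that posets $P_m$ and numbers $q_m$ as in the theorem exist. By Corollary~\ref{cor:transfer}, $a_j$ is the limit of $E_j/(E_0\,q_m^j)$. These sequences are log-concave by Theorem~\ref{thm:ddp}, and so is their limit.

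Conversely, suppose that $a_0=1,a_1,\dots,a_r$ is log-concave. Take $P_m:=K_m$ and $q_m:=e^{2M/m}/\theta$. Since $|K_m|=O(m^{3/2})$, we have $q_m/|K_m|\to\infty$. Both $M\log(1+\frac sm)$ and $M\log(1+\frac s{m-r})$ equal $sM/m+O(M/m^2)$, and $M/m^2\to0$. Moreover, $M_i\log(1+\frac{\min(s,i)}m)\to\mu_i\min(s,i)$. Proposition~\ref{prop:K} and \eqref{eq:kinks} now give
\[
\frac{E_s}{E_0\,q_m^s}\sim\frac{T_s}{T_0\,q_m^s}\longrightarrow\theta^s\exp\Bigl(\,\sum_{i=1}^{r-1}\mu_i\min(s,i)\Bigr)=a_s\,,
\]
and Corollary~\ref{cor:transfer} finishes the proof.
\end{proof}

The usual inequalities for real-rooted polynomials are unaffected by rescaling the polynomial or its variable. Theorem~\ref{thm:main} rules out every such inequality for the top coefficients that does not follow from log-concavity.

\begin{corollary}\label{cor:noineq}
Let $F(y_0,\dots,y_r)$ be a real polynomial that is homogeneous both in the usual sense and for the grading $\deg y_j=j$. If $F(h_d,\dots,h_{d-r})\geq0$ for all naturally labeled posets with $d\geq r$, then $F(a_0,\dots,a_r)\geq0$ for all positive log-concave sequences.
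\end{corollary}

\begin{example}
Consider the sequence $1,1,1,\frac12$, for which $\mu_1=0$ and $\mu_2=\log2$. The $3\times3$ Toeplitz minor $y_1^3-2y_0y_1y_2+y_0^2y_3$ takes the value $-\frac12$ on it. Hence this minor is negative on the top coefficients of $h^*_{K_m}(x)$ for large $m$. Likewise, $(y_1^2-y_0y_2)^2-y_0^2(y_2^2-y_1y_3)$ takes the value $-\frac12$, so the sequence $h_k^2-h_{k-1}h_{k+1}$ need not be log-concave.
\end{example}

The posets in this section and the previous one are not graded, and they fail \eqref{eq:newton} because $d-k$ is small. This leaves room for positive results.

\begin{question}
Does \eqref{eq:newton} hold for naturally labeled posets of width three, or for graded ones? Does it hold for all labeled posets once $d$ is replaced by $n-1$?
\end{question}

\section{Positions as Descents}\label{sec:positions}

We return to the construction of Section~\ref{sec:warmup}, in which the number of descents essentially recorded how many letters came before $c_0$. Let $Q$ be a poset with $n+1$ elements, let $z\in Q$, and let $N_j$ be the number of linear extensions of $Q$ in which exactly $j$ elements precede $z$. Stanley \cite{stanleyaf} proved that
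\begin{equation}\label{eq:stanleyineq}
N_j^2\geq N_{j-1}\,N_{j+1}\qquad(0<j<n)\,.
\end{equation}

\begin{definition}
A nonzero sequence $a_0,\dots,a_r$ of nonnegative reals is \emph{attainable} if, after division by its sum, it satisfies the conclusion of Theorem~\ref{thm:labeled}.
\end{definition}

Attainability is preserved by multiplying by a positive constant, by deleting zeros at either end, and by passing to a nonzero limit.

\begin{proposition}\label{prop:positions}
For every $q>0$, the sequence $(N_j\,q^j)_{0\le j\le n}$ is attainable.
\end{proposition}

\begin{proof}
Let $L$ be large and put $L':=\lfloor qL\rfloor$. Form $P$ from $Q$ by attaching a chain of $L'$ new elements below $z$ and a chain of $L$ new elements above $z$. Together with $z$, they form a chain $C$. Choose $\omega$ so that the labels along $C$ increase up to $z$ and decrease afterwards, while the elements of $Q\setminus\{z\}$ receive the $n$ largest labels.

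Fix a linear extension $\sigma$ of $Q$, and suppose that $j=j(\sigma)$ elements precede $z$ in it. The linear extensions of $P$ that restrict to $\sigma$ arise by shuffling these $j$ elements with the lower chain and the other $n-j$ elements with the upper chain. Thus they are the linear extensions of
\[
X_j:=\bigl([j]\sqcup[L']\bigr)\oplus\{z\}\oplus\bigl([n-j]\sqcup[L]\bigr)
\]
with a labeling $\omega_\sigma$ determined by $\sigma$. Here $[j]$ is viewed as a chain and $\oplus$ denotes the ordinal sum. We obtain a sum over labelings,
\begin{equation}\label{eq:labelings}
h^*_{P,\omega}(x)=\sum_\sigma h^*_{X_{j(\sigma)},\,\omega_\sigma}(x)\,.
\end{equation}

The poset $X_j$ has $\binom{L'+j}{j}\binom{L+n-j}{n-j}$ linear extensions. In $\binom{L'+1}{j}\binom{L+1}{n-j}$ of them, each gap of $C$ holds at most one letter. Both numbers equal $q^jL^n/(j!\,(n-j)!)+O(L^{n-1})$. In a linear extension of the second kind, each of the $j$ occupied gaps before $z$ contributes one descent, as does each of the $L$ gaps between $z$ and the top of $C$, and there are no other descents. So, whatever the labeling $\omega_\sigma$ is,
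\[
\lim_{L\to\infty}L^{-n}\,x^{-L}\,h^*_{X_j,\omega_\sigma}(x)=\frac{q^j\,x^j}{j!\,(n-j)!}\,,
\]
in the sense that the absolute values of the coefficients of the difference have sum tending to $0$. By \eqref{eq:labelings}, the sequence $N_j\,q^j/(j!\,(n-j)!)$ is attainable.

To remove the factorials, apply this to $[a]\oplus Q\oplus[a]$. This poset has the same numbers $N_j$ as $Q$, with the index shifted by $a$. Hence the sequence
\[
N_j\,q^j\cdot\frac{a!^2\,a^n}{(a+j)!\,(a+n-j)!}\qquad(0\le j\le n)
\]
is attainable, and it tends to $N_j\,q^j$ as $a\to\infty$.
\end{proof}

It remains to build kinks into the numbers $N_j$.

\begin{proof}[Proof of Theorem~\ref{thm:labeled}]
A chain settles the case $r=0$, so let $r\geq1$ and take $\theta$ and $\mu_i$ from \eqref{eq:kinks}. For $m\ge1$ and $0\le i\le r-1$, put $m_i:=\lfloor m\exp(\mu_1+\dots+\mu_i)\rfloor$, so that $m=m_0\le m_1\le\dots\le m_{r-1}$. Let $Q$ consist of a chain $p_1\prec\dots\prec p_{m+r}$, an element $z\succ p_m$, and, for $1\le i\le r-1$, an antichain $Z_i$ of $m_i-m_{i-1}$ elements below both $z$ and $p_{m+i+1}$.

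All elements of the $Z_i$ precede $z$. Hence, for $0\le j\le r$, the number $N_{m_{r-1}+j}$ counts the linear extensions in which exactly $m+j$ of the $p_u$ precede $z$, and all other $N_u$ vanish. To count these extensions, start with the word formed by the $p_u$ and $z$, and insert the elements of $Z_1,Z_2,\dots$ one at a time. An element of $Z_i$ must go before the earlier of $z$ and $p_{m+i+1}$. That letter is preceded by $m+\min(j,i)$ of the $p_u$ and by all previously inserted elements. Therefore
\[
N_{m_{r-1}+j}=\prod_{i=1}^{r-1}\frac{\bigl(m_i+\min(j,i)\bigr)!}{\bigl(m_{i-1}+\min(j,i)\bigr)!}\,,
\]
and as $m\to\infty$,
\[
\frac{N_{m_{r-1}+j}}{N_{m_{r-1}}}=\prod_{i=1}^{r-1}\ \prod_{u=1}^{\min(j,i)}\frac{m_i+u}{m_{i-1}+u}\longrightarrow\exp\Bigl(\,\sum_{i=1}^{r-1}\mu_i\min(j,i)\Bigr).
\]
By Proposition~\ref{prop:positions} with $q=\theta$ and by \eqref{eq:kinks}, the sequence $a_0,\dots,a_r$ is a limit of attainable sequences, and so it is attainable.
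\end{proof}

Proposition~\ref{prop:positions} also tells us something about the two conjectures that remain open.

\begin{corollary}\label{cor:implies}
The unimodality of $h^*_{P,\omega}(x)$ for all labeled posets implies Stanley's inequality \eqref{eq:stanleyineq} for all $Q$ and $z$.
\end{corollary}

\begin{proof}
Suppose that $N_j^2<N_{j-1}N_{j+1}$, and put $q:=\sqrt{N_{j-1}/N_{j+1}}$. Then
\[
N_{j-1}\,q^{j-1}>N_j\,q^j<N_{j+1}\,q^{j+1}.
\]
By Proposition~\ref{prop:positions}, whose proof does not use \eqref{eq:stanleyineq}, three consecutive coefficients of some descent polynomial satisfy the same strict inequalities.
\end{proof}

\begin{remk}
The proofs of \eqref{eq:stanleyineq} that we know use the Alexandrov--Fenchel inequalities or linear-algebraic arguments modeled on them; see \cite{chanpak}. By Corollary~\ref{cor:implies}, any proof of unimodality for all labeled posets would give a proof of~\eqref{eq:stanleyineq} as well.
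\end{remk}

\end{document}
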